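\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,parskip,hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\no}{\nabla^{\circ}}
\newcommand{\nh}{\widehat{\nabla}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tad}{\text{$3$-$(\alpha,\delta)$-Sasaki}}
\DeclareMathOperator{\Sp}{Sp}
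\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[The $\cH$-Killing Equation: Sharp Count and Rigidity]{The $\cH$-Killing Equation on 3-$(\alpha,\delta)$-Sasaki Manifolds: Sharp Count and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\tad$ manifold of dimension $4n-1\geq 7$ carries $n+1$ linearly independent $\cH$-Killing spinors, and that for $\alpha\neq\delta$ there are no others, even locally. The construction of Agricola and Hofmann gives $\min(n+1,6)$ of them, on simply-connected manifolds. More generally, we classify the spinors which satisfy a Killing equation in the horizontal directions only. Conversely, for $\alpha\neq\delta$ and $n\geq3$, a single $\cH$-Killing spinor in a natural subbundle forces a simply-connected almost $3$-contact metric manifold to be $\tad$, up to a rotation of the structure. As an application we obtain non-Einstein solutions of the Einstein-Dirac equation in every dimension $4n-1\geq15$.
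\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of real Killing spinors is governed by holonomy. B\"ar \cite{Bar} identified them with parallel spinors on the metric cone, and so reduced their classification to Wang's list of holonomy groups fixing a spinor \cite{Wang}. The cone over a $3$-Sasakian manifold of dimension $4n-1$ is hyperK\"ahler. This yields $n+1$ Killing spinors, and the number is exact if the manifold is complete, simply-connected and not a round sphere. The earlier method of Friedrich and Kath \cite{FK} attaches a rank $2$ bundle $E_i$ of Killing spinors to each of the three Sasakian structures, so it detects at most six of them. For homogeneous $3$-Sasakian spaces a full basis was written down by Hofmann \cite{Hof}.

The $\tad$ manifolds of Agricola and Dileo \cite{AD} extend the $3$-Sasakian ones ($\alpha=\delta=1$) to a class which also includes quaternionic Heisenberg groups and bundles over quaternionic K\"ahler manifolds of negative scalar curvature. Most of them are not Einstein, and hence have no Killing spinors. Agricola and Hofmann \cite{AH} found a replacement, the \emph{$\cH$-Killing equation}
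\begin{equation}\label{HK}
\nabla^g_U\psi=\frac{\alpha}{2}\,U\cdot\psi+\frac{\alpha-\delta}{2}\sum_{p=1}^3\eta_p(U)\,\Phi_p\cdot\psi\qquad\text{for all }U\in TM .
\end{equation}
Their main result \cite[Thm.\ 4.1]{AH}, proved by the Friedrich-Kath method, is that on a simply-connected $\tad$ manifold the bundle $E=E_1+E_2+E_3$, of rank between $2$ and $6$, is spanned by solutions. Galdeano and Stecker \cite[\S4.1]{GS} proved a converse: an almost $3$-contact metric structure is $\tad$ if six distinguished sections of the $E_i$ all solve (\ref{HK}). In dimension $7$ the solutions in $E$ are spanned by the auxiliary spinors of \cite{AF,AD}. To our knowledge the full solution space has not been determined for $\alpha\neq\delta$.

Here we determine it. Although the hyperK\"ahler cone is not available, its linear algebra is: the bundle $W=\R\oplus TM$ is quaternionic, and (\ref{HK}) says that $\psi$ is parallel for an $\Sp(n)$-connection on $W$. The $\Sp(n)$-invariant spinors form a bundle $K\supseteq E$ of rank $n+1$, which takes over the role of $E$. The paper contains the following results.

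\begin{itemize}
\item In \S\ref{s:exist} we show that $K$ is trivialized by $\cH$-Killing spinors on every $\tad$ manifold, with no assumption on the fundamental group, on completeness, or on the sign of $\alpha\delta$. For $\alpha\neq\delta$ the solution space has dimension exactly $n+1$ (Theorem \ref{main}). Since $E$ has rank $\min(n+1,6)$, it misses solutions in every dimension $4n-1\geq23$.
\item In \S\ref{s:hor} we obtain the upper bound from a stronger statement. We impose $\nabla^g_X\psi=\lambda X\cdot\psi$ only for horizontal $X$, with any $\lambda\in\C$. For $\alpha\neq\delta$ the only solutions are the spinors of \S\ref{s:exist} and, in dimension $7$, the multiples of the canonical spinor (Theorem \ref{horizontal}).
\item In \S\ref{s:converse} we replace the six spinors in the converse of Galdeano and Stecker by one arbitrary non-zero solution in $K$, for $\alpha\neq\delta$ and $n\geq3$. The structure is then recovered up to a rotation, which is unavoidable (Theorem \ref{converse}). This rigidity fails when $\alpha=\delta$.
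\item In \S\ref{s:dirac} we show that the $n+1$ spinors are Dirac eigenspinors. In dimension $\geq15$, every non-degenerate structure can be deformed so that one of them solves the Einstein-Dirac equation of Kim and Friedrich \cite{KF} for a non-Einstein metric (Theorem \ref{ED}).
\item In \S\ref{s:seven} we prove that, for $\alpha\neq\delta$, the description of $\cH$-Killing spinors as generalized Killing spinors is confined to dimension $7$.
\end{itemize}

\section{Preliminaries}

Manifolds are connected and of dimension $4n-1\geq7$, and $m:=n-1$. The triple $(i,j,k)$ is always an even permutation of $(1,2,3)$, sums over $p$ run from $1$ to $3$, and $\I$ is the imaginary unit. Our sign conventions are those of \cite{AD,AH}.

\subsection{3-$(\alpha,\delta)$-Sasaki Structures}

An \emph{almost $3$-contact metric structure} on $(M,g)$ consists of orthonormal vector fields $\xi_i$, their dual forms $\eta_i$, and skew-symmetric endomorphisms $\varphi_i$ with the following properties. On $\cV:=\Span\{\xi_1,\xi_2,\xi_3\}$ one has $\varphi_i\xi_i=0$ and $\varphi_i\xi_j=-\varphi_j\xi_i=\xi_k$. On $\cH:=\cV^\perp$ the $\varphi_i$ are complex structures with $\varphi_i\varphi_j=\varphi_k$. We put $\Phi_i:=g(\cdot,\varphi_i\cdot)$ and denote horizontal parts by a superscript $\cH$, so that $\Phi_i=\Phi_i^{\cH}-\eta_j\wedge\eta_k$. The letters $X,Y,Z$ denote horizontal vectors and $U,V$ arbitrary ones. Applying a smooth map $M\to\SO(3)$ to the three triples $(\xi_i)$, $(\eta_i)$, $(\varphi_i)$ gives another such structure, called a \emph{rotation} of the first.

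\begin{definition}(\cite{AD}).
Let $\alpha\neq0$ and $\delta$ be real constants, and put $\kappa:=\alpha-\delta$. The structure is \emph{$\tad$} if
\begin{equation}\label{def}
d\eta_i=2\alpha\Phi_i+2\kappa\,\eta_j\wedge\eta_k .
\end{equation}
It is called positive, degenerate or negative according to the sign of $\alpha\delta$.
\end{definition}

\begin{proposition}\emph{(\cite[Prop.\ 2.3.2, Cor.\ 2.3.1, Prop.\ 2.3.3]{AD}).}
On a $\tad$ manifold,
\begin{align}
(\nabla^g_U\varphi_i)X&=\alpha g(X,U)\xi_i-2\kappa\big(\eta_k(U)\varphi_jX-\eta_j(U)\varphi_kX\big),\label{dphi}\\
\nabla^g_U\xi_i&=-\alpha\varphi_iU-\kappa\big(\eta_k(U)\xi_j-\eta_j(U)\xi_k\big),\label{dxi}\\
\Ric&=2\alpha\big(2(n+1)\delta-3\alpha\big)g+2\kappa\big((2n+1)\alpha-\delta\big)\textstyle\sum_p\eta_p\otimes\eta_p.\label{ric}
\end{align}
\end{proposition}

Rescaling $\cH$ and $\cV$ separately by constants (an \emph{$\cH$-homothetic deformation}) preserves this class of structures, and can multiply $\delta/\alpha$ by any positive number \cite[\S2.3]{AD}.

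\subsection{The Spinor Bundle}

Until the end of this section $M$ is any almost $3$-contact metric manifold. An orthonormal frame is \emph{adapted} if $e_i=\xi_i$ and $e_{4r+i}=\varphi_ie_{4r}$ for $1\leq r\leq m$. These frames form a principal $\Sp(m)$-bundle $P$. As $\Sp(m)$ is simply-connected, $P$ induces a spin structure \cite{Kuo}, and this is the one we use. Thus $\Sigma M=P\times_{\Sp(m)}\Sigma$, where $\Sigma$ is the irreducible complex Clifford module with $U\cdot U=-|U|^2$ and $e_1\cdots e_{4n-1}=(-1)^n$. The \emph{opposite module} is obtained by changing the sign of Clifford multiplication by vectors. We often omit the dot.

Let $u\wedge v$ denote the endomorphism $w\mapsto g(u,w)v-g(v,w)u$. For orthogonal $u,v$ it acts on spinors by $\frac12uv$. We use the operators
\[
h_i:=-\tfrac12\Phi_i^{\cH}=\tfrac14\textstyle\sum_se_s\cdot\varphi_ie_s,\qquad v_i:=\xi_j\xi_k,\qquad \tau:=\xi_1\xi_2\xi_3,\qquad S_X:=\sum_p\xi_p\cdot\varphi_pX,
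\]
where sums over $s$ run through an orthonormal basis of $\cH$. Here $h_i$ is the spin lift of $\varphi_i^{\cH}$, and $\Phi_i=-2h_i-v_i$. We have
\[
[h_i,X]=\varphi_iX,\qquad [h_i,h_j]=2h_k,\qquad v_i^2=-1,\qquad v_iv_j=-v_jv_i=v_k,
\]
and the $h_i$ commute with the $\xi_p$. The operator $\tau$ is a Hermitian involution. It commutes with $\xi_i$ and $h_i$ and anticommutes with horizontal vectors. On its $(-1)$-eigenspace, $\xi_i=v_i$.

\subsection{The Quaternionic Extension of the Tangent Bundle}

Let $W:=\R e_0\oplus TM$, with $e_0$ a unit vector orthogonal to $TM$. The endomorphisms
\[
J_i:=\varphi_i+e_0\wedge\xi_i
\]
are complex structures with $J_iJ_j=J_k$. Let $Q$ be their span, and let $\fsp(W)\subset\fso(W)$ be the centralizer of $Q$. For $J\in Q$ with $J^2=-1$ we write $\mathfrak u(J)$ and $\fsu(J)$ for the unitary and special unitary algebras of $(W,J)$.

The map $U\mapsto e_0U$ identifies the Clifford algebra of $TM$ with the even Clifford algebra of $W$. This makes $\Sigma M$ a half-spin bundle of $W$, on which $e_0\wedge U$ acts by $\frac12U$. Extend $\nabla^g$ to $W$ by $\nabla^ge_0=0$, and define the metric connection
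\begin{equation}\label{nhat}
\nh_U:=\nabla^g_U+\kappa\textstyle\sum_p\eta_p(U)\varphi_p-\alpha\,e_0\wedge U .
\end{equation}
Since $\varphi_p$ acts on spinors by $-\frac12\Phi_p$, the solutions of (\ref{HK}) are exactly the $\nh$-parallel spinors. The spin lift of $\nh$ is the modified connection of \cite[\S4.1]{AH}. Note that $Q$, $\fsp(W)$ and $\nh$ do not change under rotations.

We recall the exterior algebra model of the spin representation, as used in \cite{Wang}. Given $J$ as above, the spin module of $W_x$ is $\Lambda^\bullet=\Lambda^\bullet\C^{2n}$. The algebra $\fsu(J)$ acts in the standard way, and $J$ acts on $\Lambda^r$ by $\I(n-r)$. A non-zero element of $\mathfrak u(J)^\perp$ maps $\Lambda^0$ injectively into $\Lambda^2$, and $\Lambda^{2n}$ injectively into $\Lambda^{2n-2}$. The element $e_0\cdots e_{4n-1}$ acts on $\Lambda^r$ by $(-1)^{n+r}$. Hence $\Sigma_xM=\Lambda^{\mathrm{even}}$, and the opposite module is $\Lambda^{\mathrm{odd}}$.

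\begin{definition}
Let $K\subset\Sigma M$ be the bundle of spinors annihilated by $\fsp(W)$.
\end{definition}

To describe $K$ in terms of the structure tensors, define $b\colon TM\to\fso(W)$ by
\[
b(X):=e_0\wedge X+\textstyle\sum_p\xi_p\wedge\varphi_pX,\qquad b(\xi_i):=e_0\wedge\xi_i-\xi_j\wedge\xi_k .
\]
Each of these is a multiple of $e_0\wedge U+\sum_pJ_pe_0\wedge J_pU$, so $b$ takes values in $\fsp(W)$. On spinors $b(U)$ acts by $\frac12B(U)$, where
\[
B(X):=X+S_X,\qquad B(\xi_i):=\xi_i-v_i .
\]
The Friedrich-Kath bundles are $E_i:=\{\psi:(-2\varphi_iU+\xi_iU-U\xi_i)\psi=0\text{ for all }U\}$.

\begin{lemma}\label{K}
\begin{enumerate}[(i)]
\item $K$ has rank $n+1$, and its fibres are irreducible under $Q\cong\fsp(1)$. On $K$ we have $B(U)=0$ for all $U$, $\tau=-1$, and $J_i=h_i+v_i$.
\item $K$ is the common kernel of the operators $X+S_X$, $X\in\cH$. The common kernel of the operators $-X+S_X$ is zero.
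\item $E=E_1+E_2+E_3$ is contained in $K$ and has rank $\min(n+1,6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\fsp(n)$-invariants in $\Lambda^\bullet\C^{2n}$ are spanned by the $n+1$ powers of the symplectic form, and these have even degree. They form a $Q$-module on which $J$ has the eigenvalue $\I n$, so this module is irreducible. The operators $B(U)$ vanish on $K$ because $b(U)\in\fsp(W)$. In particular $\xi_i=v_i$ on $K$, so $\tau=-1$ and $J_i=h_i+\frac12(v_i+\xi_i)=h_i+v_i$.

(ii) The $b(X)$ span the complement of $\fsp(1)\oplus\fsp(m)$ in $\fsp(n)$. This is a symmetric pair and $\fsp(n)$ is simple, so they generate $\fsp(W)$. This proves the first claim. The second is the same argument for the opposite module $\Lambda^{\mathrm{odd}}$, which has no invariants.

(iii) The operators defining $E_i$ are, up to a factor, the actions of $e_0\wedge J_iU-J_ie_0\wedge U$ for $U\perp\xi_i$. As in (ii), these generate $\fsu(J_i)$. So $E_i=\Lambda^0\oplus\Lambda^{2n}$ in the model for $J_i$, which is the sum of the $(\pm\I n)$-eigenspaces of $J_i$ in $K$. Under $K_x\cong\operatorname{Sym}^n\C^2$, the space $E$ is spanned by the $n$-th powers of six pairwise non-proportional vectors. The Vandermonde determinant gives the rank.
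\end{proof}

\section{The Space of $\cH$-Killing Spinors}\label{s:exist}

In this section and the next, $M$ is $\tad$. We rewrite (\ref{HK}) using a connection which parallelizes all structure tensors. The remaining terms then annihilate $K$, so no curvature computation is needed for existence.

\begin{theorem}\label{main}
Let $M^{4n-1}$, $n\geq2$, be a $\tad$ manifold.
\begin{enumerate}[(i)]
\item The sections of $K$ with constant components in adapted frames form an $(n+1)$-dimensional space $\cK$ of globally defined $\cH$-Killing spinors, and they trivialize $K$.
\item If $\alpha\neq\delta$, then every $\cH$-Killing spinor on a connected open subset of $M$ is the restriction of an element of $\cK$.
\end{enumerate}
\end{theorem}

Part (ii) is a special case of Theorem \ref{horizontal} below. For part (i), define a metric connection $\no$ on $TM$, and on $W$, by
\[
\no e_0=\no\xi_i=0,\qquad \no_UX:=(\nabla^g_UX)^{\cH}+\kappa\textstyle\sum_p\eta_p(U)\varphi_pX .
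\]
For $3$-Sasakian manifolds and their rescalings, an $\Sp(m)$-connection parallelizing the Killing spinors was used by Harland and N\"olle \cite{HN}. See also the family of connections in \cite[\S4]{GS}.

\begin{lemma}\label{conn}
The connection $\no$ is induced by a connection on $P$. The tensor $\Gamma:=\nabla^g-\no$ is given by
\begin{equation}\label{Gamma}
\Gamma_X=-\alpha\textstyle\sum_p\xi_p\wedge\varphi_pX,\qquad\Gamma_{\xi_i}=\delta\,\xi_j\wedge\xi_k-\kappa\varphi_i^{\cH}.
\end{equation}
Moreover $\nh=\no-\alpha b$. In particular $\nh J_i=0$.
\end{lemma}

\begin{proof}
On $\cH$ we have $\sum_p\eta_p(U)[\varphi_p,\varphi_i]=2\eta_k(U)\varphi_j-2\eta_j(U)\varphi_k$. After multiplication by $\kappa$ this cancels the horizontal part of (\ref{dphi}), so $\no\varphi_i=0$. By (\ref{dxi}), $\nabla^g_X\xi_i=-\alpha\varphi_iX$, $\nabla^g_{\xi_i}\xi_i=0$ and $\nabla^g_{\xi_i}\xi_j=-\nabla^g_{\xi_j}\xi_i=\delta\xi_k$. Together with skew-symmetry of $\Gamma_U$, this gives (\ref{Gamma}). Inserting (\ref{Gamma}) and $\varphi_i=\varphi_i^{\cH}+\xi_j\wedge\xi_k$ into (\ref{nhat}) gives $\nh=\no-\alpha b$.
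\end{proof}

On spinors, (\ref{Gamma}) reads
\begin{equation}\label{spinGamma}
\nabla^g_X=\no_X-\tfrac\alpha2S_X,\qquad\nabla^g_{\xi_i}=\no_{\xi_i}+\tfrac\delta2v_i-\kappa h_i ,
\end{equation}
and the $\cH$-Killing equation becomes
\begin{equation}\label{HK2}
\no_U\psi=\tfrac\alpha2B(U)\psi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The $J_i$ have constant matrices in adapted frames, so $K=P\times_{\Sp(m)}K_0$ for a fixed subspace $K_0\subset\Sigma$ of dimension $n+1$. The group $\Sp(m)\subset\Sp(n)$ acts trivially on $K_0$. Each vector of $K_0$ therefore defines a global section $\psi$ of $K$, and $\no\psi=0$ by Lemma \ref{conn}. By Lemma \ref{K}(i), both sides of (\ref{HK2}) vanish.
\end{proof}

\begin{remark}
For $\alpha=\delta$, equation (\ref{HK}) is the Killing equation and (i) recovers the classical $n+1$ solutions. Part (ii) is then false, as the round sphere shows.
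\end{remark}

\begin{remark}
For $\alpha,\delta>0$, Agricola and Hofmann also obtain \emph{deformed Killing spinors} from the Killing spinors of the underlying $3$-Sasakian metric \cite[Thm.\ 3.6]{AH}. By (\ref{spinGamma}) their equation is
\[
\no_X\psi=\tfrac12\sqrt{\alpha\delta}\,B(X)\psi,\qquad\no_{\xi_i}\psi=\tfrac12\delta B(\xi_i)\psi ,
\]
which every element of $\cK$ satisfies. By B\"ar's count and Theorem \ref{main}, the two equations have the same solutions if the $3$-Sasakian metric is complete, simply-connected and not round.
\end{remark}

\section{The Killing Equation Along the Horizontal Distribution}\label{s:hor}

We now discard the vertical part of (\ref{HK}) and let the Killing number vary. Related equations on Riemannian flows, in which the derivative along the leaves is also prescribed, were studied by Ginoux and Habib \cite{GH}. Here the vertical derivative is determined by the horizontal one, because $\cH$ is bracket generating.

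\begin{theorem}\label{horizontal}
Let $M^{4n-1}$, $n\geq2$, be a $\tad$ manifold and let $\lambda\in\C$. A spinor $\psi\not\equiv0$ satisfies
\begin{equation}\label{hor}
\nabla^g_X\psi=\lambda X\cdot\psi\qquad\text{for all }X\in\cH
\end{equation}
if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda=\alpha/2$ and $\psi\in\cK$;
\item $n=2$, $\lambda=-3\alpha/2$, and $\psi$ is a constant multiple of the canonical spinor $\psi_0$ of \cite{AF,AD};
\item $\alpha=\delta$, $\lambda=\pm\alpha/2$, and $\psi$ is a Riemannian Killing spinor with Killing number $\lambda$.
\end{enumerate}
\end{theorem}

Applied to open subsets of $M$, this gives Theorem \ref{main}(ii). The proof takes three steps.

\subsection{Torsion and Curvature of $\no$}

By (\ref{Gamma}), the torsion $T^\circ(U,V)=\Gamma_VU-\Gamma_UV$ is
\begin{equation}\label{torsion}
T^\circ(X,Y)=2\alpha\textstyle\sum_p\Phi_p(X,Y)\xi_p,\qquad T^\circ(\xi_i,X)=-\delta\varphi_iX,\qquad T^\circ(\xi_i,\xi_j)=-2\delta\xi_k .
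\end{equation}
We need two identities for the curvature $R^\circ$. Their counterparts for the canonical connection are in \cite{ADS}.

\begin{lemma}\label{curv}
We have $R^\circ(\xi_i,X)=0$ and $\sum_sR^\circ(e_s,\varphi_ie_s)=0$.
\end{lemma}

\begin{proof}
The endomorphisms $R^\circ(U,V)$ lie in $\fsp(m)\subset\fso(\cH)$ and annihilate $\cV$. Since $T^\circ$ is parallel, the first Bianchi identity is $\mathfrak S\,R^\circ(U,V)V'=\mathfrak S\,T^\circ(T^\circ(U,V),V')$, where $\mathfrak S$ is the cyclic sum.

For the arguments $(\xi_i,X,Y)$ the left side is horizontal and the right side is vertical. Hence $g(R^\circ(\xi_i,X)Y,Z)$ is symmetric in $X,Y$. It is also skew in $Y,Z$, so it vanishes.

For the arguments $(X,Y,Z)$ the identity says that $g(R^\circ(X,Y)Z,Z')-2\alpha\delta\sum_p\Phi_p(X,Y)\Phi_p(Z,Z')$ is an algebraic curvature tensor on $\cH$. So $R^\circ$ is pair symmetric on $\cH$. The second claim follows because $\fsp(m)$ is orthogonal to $\varphi_i^{\cH}$.
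\end{proof}

\subsection{Integrability Conditions}

Put $a:=\alpha/2$ and $c:=(\lambda^2-a^2)/(m\alpha)$. Define a $\no$-parallel endomorphism-valued $1$-form $C$ by
\[
C_X:=\lambda X+aS_X,\qquad C_{\xi_i}:=\lambda\xi_i-av_i-ch_i .
\]
By (\ref{spinGamma}), equation (\ref{hor}) says that $\no_X\psi=C_X\psi$ for $X\in\cH$.

\begin{proposition}\label{integr}
A solution of \emph{(\ref{hor})} satisfies $\no_U\psi=C_U\psi$ for all $U\in TM$. For all $Y\in\cH$ and each $i$, it also satisfies
\begin{equation}\label{mixed}
\Big(\lambda(\kappa+c)\,Y+a(\kappa-c)\,S_Y+\big(2+\tfrac1m\big)(\lambda^2-a^2)\,\xi_i\cdot\varphi_iY\Big)\psi=0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\no$ preserves $\cH$, the Ricci identity gives
\begin{equation}\label{ricci}
R^\circ(U,V)\psi=-[C_U,C_V]\psi+\no_{T^\circ(U,V)}\psi
\end{equation}
for horizontal $U,V$. In the Clifford algebra,
\begin{equation}\label{cliff}
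[X,\xi_pY]=2g(X,Y)\xi_p,\qquad[\xi_pX,\xi_pY]=[X,Y],\qquad[\xi_pX,\xi_qY]=2g(X,Y)\xi_p\xi_q\quad(p\neq q).
\end{equation}
It follows that
\[
[C_X,C_Y]=\lambda^2[X,Y]+a^2\textstyle\sum_p[\varphi_pX,\varphi_pY]+4\sum_p\Phi_p(X,Y)(\lambda a\,\xi_p-a^2v_p).
\]
Take $(X,Y)=(e_s,\varphi_ie_s)$ and sum over $s$. We have $\Phi_p(e_s,\varphi_ie_s)=-\delta_{pi}$ and
\begin{equation}\label{traces}
\textstyle\sum_s[e_s,\varphi_ie_s]=8h_i,\qquad\sum_s[\varphi_pe_s,\varphi_p\varphi_ie_s]=\begin{cases}8h_i&p=i,\\-8h_i&p\neq i.\end{cases}
\end{equation}
By (\ref{torsion}) and Lemma \ref{curv}, equation (\ref{ricci}) becomes
\[
0=-8(\lambda^2-a^2)h_i\psi+16m(\lambda a\,\xi_i-a^2v_i)\psi-8m\alpha\no_{\xi_i}\psi .
\]
This says that $\no_{\xi_i}\psi=C_{\xi_i}\psi$.

Consequently (\ref{ricci}) holds for all $U,V$. Take $U=\xi_i$ and $V=X:=-\varphi_iY$, so that $\varphi_iX=Y$. Lemma \ref{curv} and (\ref{torsion}) give $([C_{\xi_i},C_X]+\delta C_Y)\psi=0$. Write $G:=\xi_i\cdot\varphi_iY$. From $S_X=\xi_iY+\xi_j\cdot\varphi_kY-\xi_k\cdot\varphi_jY$ we find
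\begin{align*}
[\xi_i,X]&=-2G,&[v_i,X]&=0,&[h_i,X]&=Y,\\
[\xi_i,S_X]&=-2Y,&[v_i,S_X]&=2(S_Y-G),&[h_i,S_X]&=2G-S_Y .
\end{align*}
Therefore
\[
[C_{\xi_i},C_X]=-\lambda(\alpha+c)Y-a(\alpha-c)S_Y-2(\lambda^2-a^2+ac)G .
\]
Adding $\delta C_Y$ and using $2ac=(\lambda^2-a^2)/m$ gives (\ref{mixed}).
\end{proof}

\subsection{Proof of the Classification}

We first describe the exceptional solution.

\begin{lemma}\label{can}
For $n=2$, the common kernel of the operators $h_i+v_i$ is a line bundle. It is spanned by a $\no$-parallel unit spinor $\psi_0$, which satisfies $\tau\psi_0=-\psi_0$ and $S_X\psi_0=3X\psi_0$.
\end{lemma}

\begin{proof}
Here $e_4e_5e_6e_7=\tau$, so $h_1=\frac12(e_4e_5+e_6e_7)=\frac12e_4e_5(1-\tau)$, and similarly for $h_2,h_3$. On $\{\tau=1\}$ the $h_i$ vanish and the $v_i$ are invertible, so the kernel is zero there. The space $\{\tau=-1\}$ is $\C^2\otimes\C^2$, with the $h_i$ and the $v_i$ acting on the two factors. The kernel is the invariant line in this space. The structure group $\Sp(1)$ preserves this line and so acts trivially on it, which gives $\psi_0$.

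Since $X\psi_0\in\{\tau=1\}$, we have $0=h_iX\psi_0=\varphi_iX\cdot\psi_0-Xv_i\psi_0$. Hence $\xi_i\cdot\varphi_iX\cdot\psi_0=-X\tau\psi_0=X\psi_0$.
\end{proof}

The $\mathrm G_2$-form $\eta_1\wedge\eta_2\wedge\eta_3+\sum_p\eta_p\wedge\Phi_p^{\cH}$ acts on $\psi_0$ by $\tau+2\sum_p\xi_pv_p=-7$. Up to a constant factor, $\psi_0$ is therefore the canonical spinor of \cite[Def.\ 4.5.1]{AD}.

\begin{proof}[Proof of Theorem \ref{horizontal}]
The listed spinors solve (\ref{hor}), by Theorem \ref{main}(i), Lemma \ref{can} and (\ref{spinGamma}). Conversely, let $\psi\not\equiv0$ be a solution.

\emph{Case $\lambda=\pm a$.} Here $c=0$. If $\kappa=0$, Proposition \ref{integr} and (\ref{spinGamma}) give $\nabla^g_{\xi_i}\psi=\lambda\xi_i\psi$, which is (iii). If $\kappa\neq0$, then (\ref{mixed}) reduces to $(\pm Y+S_Y)\psi=0$. By Lemma \ref{K}(ii) the sign is $+$ and $\psi$ is a section of $K$. Then $\no_U\psi=aB(U)\psi=0$, so $\psi\in\cK$.

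\emph{Case $\lambda\neq\pm a$.} By (\ref{mixed}), the spinor $\xi_i\cdot\varphi_iY\cdot\psi$ does not depend on $i$. So $\psi$ is annihilated by the operators $N_Y:=\xi_j\cdot\varphi_jY-\xi_k\cdot\varphi_kY$ and by their commutators. By (\ref{cliff}),
\[
[N_X,N_Y]=[\varphi_jX,\varphi_jY]+[\varphi_kX,\varphi_kY]+4\Phi_i(X,Y)v_i .
\]
Summing over $(X,Y)=(e_s,\varphi_ie_s)$ and using (\ref{traces}) gives $(h_i+mv_i)\psi=0$ for every $i$. Since $[h_i+mv_i,h_j+mv_j]=2(h_k+m^2v_k)$, we get $(m^2-m)v_k\psi=0$. Thus $m=1$, and $\psi=f\psi_0$ for a function $f$ by Lemma \ref{can}.

The equation $\no_X\psi=C_X\psi$ now reads $X(f)\psi_0=f(\lambda+3a)X\psi_0$. Its two sides lie in different eigenspaces of $\tau$, so both vanish. Hence $\lambda=-3a$. Moreover $f$ is constant, because $\cH+[\cH,\cH]=TM$ by (\ref{def}).
\end{proof}

\begin{remark}
Our choices of Clifford module and spin structure are forced when $\alpha\neq\delta$. A solution of (\ref{HK}) in the opposite module would solve (\ref{hor}) with $\lambda=-\alpha/2$, and so it vanishes. Any other spin structure has spinor bundle $\Sigma M\otimes L$, with $L$ a non-trivial flat line bundle. By Theorem \ref{main}(ii), a solution is then a combination of elements of $\cK$ whose coefficients are parallel sections of $L$, so it vanishes too.
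\end{remark}

\section{Recovering the Structure from a Single Spinor}\label{s:converse}

In this section $M$ is only an almost $3$-contact metric manifold, and $\alpha\neq0$ and $\delta$ are the constants in (\ref{HK}). Both the equation and the bundle $K$ are invariant under rotations, so they can determine the structure at most up to a rotation.

\begin{theorem}\label{converse}
Let $M^{4n-1}$ be a simply-connected almost $3$-contact metric manifold with $n\geq3$, and let $\alpha\neq0$ and $\alpha\neq\delta$. The following are equivalent:
\begin{enumerate}[(i)]
\item some non-zero section of $K$ solves \emph{(\ref{HK})};
\item some rotation of the structure is $\tad$.
\end{enumerate}
For $n=2$ the same holds if \emph{(i)} asks for two linearly independent solutions in $K$.
\end{theorem}

\begin{remark}
The hypothesis $\alpha\neq\delta$ is necessary. Take a small ball in an Einstein-Sasakian manifold of dimension $4n-1$ which is not locally $3$-Sasakian, and complete its structure arbitrarily to an almost $3$-contact metric one. By \cite[Thm.\ 1]{FK}, the bundle $E_1\subset K$ is spanned by solutions for $\alpha=\delta=1$.
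\end{remark}

We first show that a solution in $K$ makes one complex structure in $Q$ parallel. We then use $d^2=0$ to control the other two, by a comparison of types similar to the one in Hitchin's criterion for hyperK\"ahler metrics \cite[Lemma 6.8]{Hit}.

\subsection{Annihilators}

\begin{lemma}\label{ann}
Let $F\subseteq K_x$ be a non-zero subspace, with $\dim F\geq2$ if $n=2$. The annihilator $\fa\subset\fso(W_x)$ of $F$ is one of
\[
\fsp(W),\qquad\fsp(W)\oplus\R J,\qquad\fsu(J),
\]
where $J\in Q$ and $J^2=-1$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the space of trace-free symmetric endomorphisms commuting with $Q$. Then
\[
\fso(W)=\fsp(W)\oplus Q\oplus(\mathcal S\otimes Q),\qquad\fsu(J)=\fsp(W)\oplus\mathcal SJ .
\]
The $\fsp(W)$-module $\mathcal S^{\C}\cong\Lambda^2_0\C^{2n}$ is irreducible, and is neither trivial nor the adjoint module. Since $\fa\supseteq\fsp(W)$, we get $\fa=\fsp(W)\oplus(\fa\cap Q)\oplus(\mathcal S\otimes Q')$ for a subspace $Q'\subseteq Q$. By Lemma \ref{K}(i), $\fa\cap Q$ is a proper subalgebra of $Q$, so it has dimension at most $1$. This settles the case $Q'=0$.

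If $Q'$ contains a complex structure $J$, then $\fa\supseteq\fsu(J)$ and $F\subseteq\Lambda^0\oplus\Lambda^{2n}$. The algebra $\mathfrak u(J)$ preserves degrees. A non-zero element of $\mathfrak u(J)^\perp$ moves $\Lambda^0$ and $\Lambda^{2n}$ injectively to the degrees $2$ and $2n-2$. For $n\geq3$ these two degrees are distinct, and for $n=2$ we have $F\supset\Lambda^0$. In both cases $\fa\subseteq\mathfrak u(J)$. As $J$ is invertible on $\Lambda^0\oplus\Lambda^{2n}$, we conclude that $\fa=\fsu(J)$.
\end{proof}

\subsection{Structure Equations}

Let $\omega_i:=g(\cdot,J_i\cdot)$, a $2$-form on $W$, and put $\sigma_i(U):=\nh_U\omega_i$. Define a $2$-form and a $3$-form on $M$ by
\begin{equation}\label{rhochi}
\rho_i(U,V):=\sigma_i(U)(V,e_0)-\sigma_i(V)(U,e_0),\qquad\chi_i(U,V,V'):=\mathfrak S\,\sigma_i(U)(V,V').
\end{equation}

\begin{lemma}\label{struct}
We have
\[
d\eta_i=2\alpha\Phi_i+2\kappa\,\eta_j\wedge\eta_k+\rho_i,\qquad d\Phi_i=2\kappa(\eta_j\wedge\Phi_k-\eta_k\wedge\Phi_j)+\chi_i .
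\]
\end{lemma}

\begin{proof}
Let $\nabla':=\nabla^g+\kappa\sum_p\eta_p\otimes\varphi_p$ on $TM$. Since $\omega_i|_{TM}=\Phi_i$ and $\omega_i(V,e_0)=\eta_i(V)$, formula (\ref{nhat}) gives
\begin{align*}
(\nabla'_U\eta_i)(V)&=\alpha\Phi_i(U,V)+\sigma_i(U)(V,e_0),\\
(\nabla'_U\Phi_i)(V,V')&=\alpha g(U,V')\eta_i(V)-\alpha g(U,V)\eta_i(V')+\sigma_i(U)(V,V').
\end{align*}
The alternations of these expressions are $2\alpha\Phi_i+\rho_i$ and $\chi_i$. The exterior derivative of a form $\gamma$ is the alternation of $\nabla'\gamma$ minus $\kappa\sum_p\eta_p\wedge(\varphi_p)_*\gamma$, where $(\varphi_p)_*$ is the action of $\fso(TM)$ on forms. Now $(\varphi_i)_*$ annihilates $\eta_i$ and $\Phi_i$, while
\[
(\varphi_j)_*\eta_i=-\eta_k,\quad(\varphi_k)_*\eta_i=\eta_j,\quad(\varphi_j)_*\Phi_i=-\Phi_k-\Phi_k^{\cH},\quad(\varphi_k)_*\Phi_i=\Phi_j+\Phi_j^{\cH}.
\]
The formulas follow, since $\eta_j\wedge\Phi_k^{\cH}=\eta_j\wedge\Phi_k$ and $\eta_k\wedge\Phi_j^{\cH}=\eta_k\wedge\Phi_j$.
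\end{proof}

Write $\eta:=\eta_2+\I\eta_3$, and define $\Phi,\omega,\sigma,\rho,\chi$ in the same way. Lemma \ref{struct} gives
\begin{equation}\label{cplx}
d\eta=2\alpha\Phi+2\I\kappa\,\eta_1\wedge\eta+\rho,\qquad d\Phi=2\I\kappa(\eta_1\wedge\Phi-\eta\wedge\Phi_1)+\chi .
\end{equation}
With respect to $J_1$, the form $\eta$ has type $(1,0)$ and $\omega$ has type $(2,0)$.

\begin{proposition}\label{theta}
Suppose that $\kappa\neq0$ and $\nh J_1=0$. Then there is an imaginary $1$-form $\theta$ with
\[
\rho=\theta\wedge\eta,\qquad2\alpha(\chi-\theta\wedge\Phi)+d\theta\wedge\eta=0,\qquad\nh(\omega^n)=n\,\theta\otimes\omega^n .
\]
\end{proposition}

\begin{proof}
We have $\rho_1=\chi_1=0$. By Lemma \ref{struct} and (\ref{cplx}), the identities $d(d\eta_1)=0$ and $d(d\eta)=0$ become $2\kappa(\rho_2\wedge\eta_3-\eta_2\wedge\rho_3)=0$ and
\begin{equation}\label{dd}
2\alpha\chi-2\I\kappa\,\eta_1\wedge\rho+d\rho=0 .
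\end{equation}
As $\kappa\neq0$, the first identity says that $\rho\wedge\bar\eta=\bar\rho\wedge\eta$.

Extend all tensors complex-linearly. Let $T^{0,1}$ be the $(-\I)$-eigenbundle of $\varphi_1$, and put $\mathcal N:=T^{0,1}\oplus\C\xi_1$. Since $J_1$ is parallel, each $\sigma(U)$ has type $(2,0)$. Hence $\sigma(U)$ vanishes when one argument lies in $T^{0,1}$, and $\sigma(U)(\cdot,\xi_1)=\I\sigma(U)(\cdot,e_0)$. It follows that
\begin{equation}\label{rhoN}
\rho(N,V)=\sigma(N)(V,e_0),\qquad\rho(N,N')=0\qquad\text{for }N,N'\in\mathcal N .
\end{equation}

\emph{Step 1: the form $\theta$.} Let $\bar\zeta:=\frac12(\xi_2+\I\xi_3)\in T^{0,1}$, so that $\eta(\bar\zeta)=0$ and $\bar\eta(\bar\zeta)=1$. Evaluating $\rho\wedge\bar\eta=\bar\rho\wedge\eta$ on $\bar\zeta$ and two vectors of $\cH\oplus\R\xi_1$ shows that $\rho$ vanishes on $\cH\oplus\R\xi_1$. So we can write
\[
\rho=\theta\wedge\eta+\mu\wedge\bar\eta,\qquad\mu(\xi_2)=\mu(\xi_3)=0 .
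\]
The same identity now gives $(\theta+\bar\theta)\wedge\eta\wedge\bar\eta=0$. After adding a multiple of $\eta$ to $\theta$, we may assume that $\theta$ is imaginary. By (\ref{rhoN}), $\mu(N)=\rho(N,\bar\zeta)=0$ for $N\in\mathcal N$. So $\mu$ is a horizontal $(1,0)$-form.

Restricting (\ref{dd}) to $\cH$ gives $\chi=\theta\wedge\Phi+\mu\wedge\bar\Phi$ on $\cH$. Neither $\chi$ nor $\theta\wedge\Phi$ has a component of type $(1,2)$ there. Hence $\mu\wedge\bar\Phi=0$ on $\cH$, and so $\mu=0$. Substituting $\rho=\theta\wedge\eta$ and (\ref{cplx}) into (\ref{dd}) gives the second claimed identity.

\emph{Step 2: the derivative of $\omega^n$.} Put $\sigma':=\sigma-\theta\otimes\omega$, whose values again have type $(2,0)$. The forms associated with $\sigma'$ by (\ref{rhochi}) are $\rho'=0$ and $\chi'=-\frac1{2\alpha}d\theta\wedge\eta$. Fix $N\in\mathcal N$. As in (\ref{rhoN}), $\rho'=0$ gives $\sigma'(N)(\cdot,e_0)=0$, and then also $\sigma'(N)(\cdot,\xi_1)=0$. For $Z,Z'\in\cH^{1,0}$, the form $\eta$ vanishes on $N$, $Z$ and $Z'$, so
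\[
0=\chi'(N,Z,Z')=\sigma'(N)(Z,Z')+\sigma'(Z)(Z',N)-\sigma'(Z')(Z,N).
\]
The last two terms vanish for $N\in T^{0,1}$. For $N=\xi_1$ they add up to $\I\rho'(Z,Z')=0$. Thus $\sigma'(N)(Z,Z')=0$, and therefore $\sigma'(N)=\eta\wedge\gamma$ for a horizontal $(1,0)$-form $\gamma$.

Now $\omega$ is the sum of a $(2,0)$-form on $\R e_0\oplus\cV$ and one on $\cH$, and these spaces have complex dimensions $2$ and $2n-2$. For degree reasons $\eta\wedge\gamma\wedge\omega^{n-1}=0$. Hence $\nh_N(\omega^n)=n\theta(N)\omega^n$. On the other hand, $\omega^n$ is a section of constant length of the parallel line bundle $\Lambda^{2n,0}W^*$, so $\nh(\omega^n)=\vartheta\otimes\omega^n$ with $\vartheta$ imaginary. The imaginary forms $\vartheta$ and $n\theta$ agree on $\mathcal N$, and $\mathcal N+\bar{\mathcal N}=TM^{\C}$. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main}(i) shows that (ii) implies (i). Assume (i). The annihilators of the given solutions form a $\nh$-parallel subbundle $\fa\subset\fso(W)$, and the curvature of $\nh$ takes values in $\fa$. The centralizer of $\fa$ is therefore parallel and flat. We claim that $Q$ is parallel and flat. This is a local statement, and we go through the cases of Lemma \ref{ann}.

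If $\fa=\fsp(W)$, the centralizer is $Q$ and the claim holds. Otherwise the centralizer is $\R J$. After a local rotation we have $J=J_1$ and $\nh J_1=0$, so Proposition \ref{theta} applies. We show that $d\theta=0$.

If $\fa=\fsu(J_1)$, the line bundle $\Lambda^{2n,0}W^*$ is flat. Its curvature is $n\,d\theta$, so $d\theta=0$.

If $\fa=\fsp(W)\oplus\R J_1$, then $Q$ is parallel, being the centralizer of $[\fa,\fa]$. So $\nh\omega$ is a multiple of $\omega$, and the last identity of Proposition \ref{theta} shows that $\sigma=\theta\otimes\omega$. Then $\chi=\theta\wedge\Phi$, so $d\theta\wedge\eta=0$. Conjugating gives $d\theta\wedge\bar\eta=0$, so $d\theta=f\eta\wedge\bar\eta$ for a function $f$. Evaluating $d(d\theta)=0$ on $(X,Y,\bar\zeta)$ gives $2\alpha f\Phi(X,Y)=0$. Hence $f=0$.

In both cases we can write $\theta=\I\,dt$ locally, with $t$ real. The rotation $\eta\mapsto e^{-\I t}\eta$ removes the term $\rho=\theta\wedge\eta$ from (\ref{cplx}) and leaves the equation for $d\eta_1$ unchanged. The rotated structure is thus $\tad$. By Lemma \ref{conn} its three complex structures are $\nh$-parallel, which proves the claim.

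Since $M$ is simply-connected, $Q$ has a global parallel oriented orthonormal frame. This frame defines a rotation for which all $\sigma_i$ vanish, and Lemma \ref{struct} gives (\ref{def}).
\end{proof}

\section{The Dirac and Einstein-Dirac Equations}\label{s:dirac}

Let $M$ again be $\tad$, and let $D$ be its Riemannian Dirac operator. For $n=2$ the following eigenvalue was computed in \cite[\S6]{AH}. For general $n$, that paper obtains an eigenvalue equation with a correction term. This term turns out to be scalar on $K$.

\begin{proposition}\label{dirac}
Every $\psi\in\cK$ satisfies
\[
D\psi=-\tfrac12\big((2n-2)\alpha+(2n+1)\delta\big)\psi .
\]
In particular, every negative structure has an $\cH$-homothetic deformation with at least $n+1$ linearly independent harmonic spinors.
\end{proposition}

\begin{proof}
On $K$ we have $0=\sum_se_sB(e_s)=-4m-4\sum_p\xi_ph_p$. Thus
\begin{equation}\label{casimir}
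\textstyle\sum_p\xi_ph_p=-m,\qquad\sum_p\xi_p\Phi_p=2m+3=2n+1\qquad\text{on }K .
\end{equation}
By (\ref{HK}), $D\psi=-\frac{4n-1}{2}\alpha\psi+\frac\kappa2(2n+1)\psi$, which is the stated formula. The eigenvalue vanishes for $\delta/\alpha=-(2n-2)/(2n+1)$.
\end{proof}

Following \cite{KF}, an \emph{Einstein spinor} is a non-zero Dirac eigenspinor $\psi$ such that
\[
\Ric-\tfrac12\mathrm{scal}\cdot g=\pm\tfrac14T_\psi,\qquad T_\psi(U,V):=\operatorname{Re}\langle U\cdot\nabla^g_V\psi+V\cdot\nabla^g_U\psi,\psi\rangle .
\]
Kim and Friedrich constructed examples on certain Sasakian manifolds and on Riemannian products. For $n\geq4$, the space $\cK$ is large enough to contain a spinor for which $T_\psi$ is a multiple of the metric on $\cV$. This leads to further examples.

\begin{theorem}\label{ED}
Let $n\geq4$, and suppose that $x=\delta/\alpha$ is a root of
\[
q(x):=3(2n+1)x^2+\big(4(n+1)(2n-3)(2n+1)+6\big)x-6(n-1)(2n+1).
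\]
Then $g$ is not Einstein and $\cK$ contains an Einstein spinor. Every non-degenerate $\tad$ manifold of dimension at least $15$ has an $\cH$-homothetic deformation of this kind.
\end{theorem}

\begin{proof}
Since $q(0)<0<q(1)$, one root is negative and the other lies in $(0,1)$. This gives the last statement. By (\ref{ric}), it also shows that $g$ is not Einstein.

Put $L_i:=h_i+v_i$, so that $\sum_pL_p^2=-n(n+2)$ on $K$. Let $\pi$ be the orthogonal projection onto $K$. The map $J_i\mapsto\pi v_i|_K$ is $\fsp(1)$-equivariant, and $\operatorname{End}(K_x)$ contains the adjoint module exactly once. So $\pi v_i=c'L_i$ on $K$ for a constant $c'$. By (\ref{casimir}), $\sum_pv_pL_p=-(n+2)$ on $K$, and therefore $c'=1/n$.

Let $\psi\in\cK$ have unit length. By (\ref{HK}), $T_\psi=-\alpha g$ on $\cH$. Also $T_\psi(\cH,\cV)=0$, because horizontal vectors exchange the orthogonal eigenspaces of $\tau$. Using $\xi_p\Phi_r\psi=v_p(v_r-2L_r)\psi$, we obtain
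\[
T_\psi(\xi_p,\xi_r)=-(\alpha+\kappa)\delta_{pr}-\frac\kappa n\,A_{pr}(\psi),\qquad A_{pr}(\psi):=\langle(L_pL_r+L_rL_p)\psi,\psi\rangle .
\]

We now choose $\psi$ so that $A(\psi)$ is scalar. Let $w=2$ for $n$ even and $w=1$ for $n$ odd. Let $\psi',\psi''\in\cK$ be unit eigenvectors of $L_1$ for the eigenvalues $\I n$ and $-\I w$. Choose $t\in[0,1]$ with $tn^2+(1-t)w^2=n(n+2)/3$, and put $\psi:=\sqrt t\,\psi'+\sqrt{1-t}\,\psi''$. The operators $L_pL_r$ shift the eigenvalues of $L_1$ by at most $4$ in modulus, whereas $n+w\geq6$. Hence $A(\psi)=tA(\psi')+(1-t)A(\psi'')$.

The matrices $A(\psi')$ and $A(\psi'')$ are invariant under rotations about the first axis. So $A(\psi)$ is diagonal, with $A_{22}=A_{33}$. Its trace is $-2n(n+2)$, and $A_{11}=-\frac23n(n+2)$ by the choice of $t$. Thus $A(\psi)=-\frac23n(n+2)\,\mathrm{Id}$, and
\[
T_\psi=-\alpha\Big(g|_{\cH}+\tfrac13\big((2n+1)x-2(n-1)\big)\,g|_{\cV}\Big).
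\]

By (\ref{ric}), the Einstein tensor is $\alpha^2(G_{\cH}\,g|_{\cH}+G_{\cV}\,g|_{\cV})$, where
\[
G_{\cH}=-3x^2-4(n+1)(2n-3)x+6(n-2),\qquad G_{\cV}=-x^2-8(n^2-1)x+10(n-1).
\]
Expanding, one finds
\[
3G_{\cV}-\big((2n+1)x-2(n-1)\big)G_{\cH}=(x-1)\,q(x)=0 .
\]
So the Einstein tensor is a constant multiple of $T_\psi$. The constant is non-zero, since $g$ is not Ricci-flat. By Proposition \ref{dirac}, a suitable multiple of $\psi$ is an Einstein spinor.
\end{proof}

\section{Generalized Killing Spinors and Dimension 7}\label{s:seven}

A \emph{generalized Killing spinor} satisfies $\nabla^g_U\psi=A(U)\cdot\psi$ for a symmetric endomorphism field $A$. In dimension $7$, the canonical spinor $\psi_0$ and the auxiliary spinors $\xi_i\cdot\psi_0$ are of this type, with $A|_{\cH}$ a constant multiple of the identity \cite[Thm.\ 4.5.2]{AD}. The auxiliary spinors are $\cH$-Killing \cite[\S6]{AH}, and they form a basis of $\cK$. Our classification shows that these examples have no analogue in higher dimensions.

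\begin{corollary}
Let $M^{4n-1}$ be $\tad$ with $\alpha\neq\delta$. Let $\psi\not\equiv0$ be a generalized Killing spinor for which $A|_{\cH}$ is a constant multiple of the identity. Then $n=2$, and $\psi$ lies in $\C\psi_0$ or in $\cK$.
\end{corollary}

\begin{proof}
By Theorem \ref{horizontal} it suffices to show that $\psi\in\cK$ forces $n=2$. Fix a point $x$, and let $F:=\Span_{\C}\{\psi,v_1\psi,v_2\psi,v_3\psi\}\subset\Sigma_xM$. Since $A$ is symmetric, $A(\xi_i)$ is vertical. By (\ref{spinGamma}),
\[
\kappa h_i\psi=\tfrac\delta2v_i\psi-A(\xi_i)\cdot\psi\in F .
\]
Hence $F$ is invariant under all $v_p$ and $h_i$. So $F\cong F'\otimes\C^2$ with $\dim F'\leq2$, where the $h_i$ act on $F'$ and the $v_p$ act on $\C^2$. The eigenvalues of $h_1+v_1$ on $F$ therefore have modulus at most $2$. On the other hand, $F$ contains $K_x$ by Lemma \ref{K}(i), and $h_1+v_1$ has the eigenvalue $\I n$ there. Thus $n=2$.
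\end{proof}

\end{document}
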